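\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\eqidx}{\textnormal{\textsc{eq-idx}}}
\newcommand{\Rone}{R^{\to}}
\newcommand{\OMAnt}{\widehat{\textnormal{MA}}^{\to}}
\newcommand{\msg}{\mathsf{msg}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bits}{\{0,1\}}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\newcommand{\mypar}[1]{\medskip\noindent{\bfseries #1.}~}

\title{A Short Proof of the Merlin-Arthur Lower Bound for Equals-Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
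Ghosh and Shah (ITCS 2024) proved that in the \emph{online Merlin-Arthur} model,
the \emph{Equals-Index} problem on $p$ blocks of $q$ bits, with
$p=\Omega(\log q)$, needs a proof of length $\omega(q)$ before Alice can save
more than a constant factor in communication. We give a short, self-contained
proof of this theorem and of the full tradeoff $(h+q)\cdot v=\Omega(pq)$ behind
it, where Merlin sends $h$ bits and Alice sends $v$. Using the weighted-majority
potential, we assign to each input of Alice a set of at most $13v$ statements
about Bob's behavior. Distinct inputs get distinct sets, and counting the sets
gives the tradeoff. The argument needs no error amplification, concentration
inequality, information theory, or earlier communication bound.
\end{abstract}

\section{Introduction}

In one-way communication, Alice sends one message to Bob, who must then evaluate
a function of their two inputs. Merlin-Arthur communication \cite{BFS86} adds a
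prover, Merlin, who sees both inputs but may lie. In the \emph{online
Merlin-Arthur} (OMA) model, Bob gets one message from Merlin and one from Alice.
Lower bounds in this model carry over to annotated data streams \cite{CCMT14}.

\subsection{Motivation and Context}

\mypar{Non-trivial protocols} The players can always ignore Merlin, in which case
Alice pays the one-way complexity $\Rone(f)$. Ghosh and Shah \cite{GS24} asked
what it costs to do better. They defined $\OMAnt(f)$ as the least total
communication of an OMA protocol in which Alice sends $o(\Rone(f))$ bits, and
showed that it can be exponential in $\Rone(f)$. Their example is
$\eqidx_{p,q}$: Alice holds $p$ strings of $q$ bits each, and Bob wants to know
whether the $j$th of them equals a string that he holds.

\mypar{The known proof} The only proof of their theorem that we know is the
original one. It is a brief reduction resting on several earlier results.
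\begin{enumerate}
\item A protocol for $\eqidx_{p,q}$ is turned into an OMA protocol for Index on
$pq$ bits.
\item Merlin is removed from the latter \cite{Aar06,CCMT14}. This takes repeated
runs of the protocol, a tail bound, and a union bound over Merlin's messages.
\item The randomized one-way lower bound for Index \cite{Abl96} is applied to
the result.
\item The benchmark $\Rone(\eqidx_{p,q})$ is bounded using public-coin equality
tests and Newman's theorem \cite{New91}.
\end{enumerate}
We replace the first three steps by a single counting argument about the given
protocol. For the fourth, a standard greedy code suffices.

\subsection{Our Results and Contributions}

We reprove the main theorem of \cite{GS24} for its whole range of parameters.

\begin{theorem}[{\cite[Theorem 1]{GS24}}]\label{thm:main}
If $p=\Omega(\log q)$, then $\OMAnt(\eqidx_{p,q})=\omega(q)$.
\end{theorem}

We also obtain the underlying tradeoff \cite[Lemma 4.2]{GS24}, from which Ghosh
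and Shah derive their other lower bounds. Our version has explicit constants:
for all $p,q\ge1$, if Merlin sends $h$ bits and Alice sends $v$ bits, then
\[
  26\,v\,(h+q+3)\ \ge\ pq .
\]
The contribution is the proof, and in particular Lemma~\ref{lem:rows}, which
bounds the number of distinct rows of any function that has an OMA protocol.

\subsection{Related Work}

Aaronson \cite{Aar06} and Chakrabarti et al.\ \cite{CCMT14} proved the OMA
tradeoff for Index by amplification. Chakrabarti, Cormode, Goyal, and Thaler
\cite{CCGT14} extended it to Sparse Index by a reduction from Index.

Our potential function, along with its constants $1/2$ and $3/4$, comes from the
Weighted Majority algorithm of Littlestone and Warmuth \cite{LW94}. Babai and
Kimmel \cite{BK97} replaced a randomized message by a deterministic description,
using sampling. The idea of describing Alice's message by listing the few
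queries on which a learner errs is due to Aaronson \cite{Aar05}, and was
developed in \cite{GRW08,KP14}. Aaronson et al.\ \cite{ACHKN18} proved a mistake
bound linear in the number of qubits for learning quantum states, with
multiplicative weights as one of their methods. Feldman and Xiao \cite{FX15}
related mistake bounds to randomized one-way communication. We apply these ideas
to OMA protocols by treating Merlin's message as part of the query, and we
replace the run of a learner by the choice of one extremal set.

\subsection{Technical Overview}

A \emph{test} is a statement of the form ``on input $y$ and proof $H$, Bob
outputs $b$.'' Given a set of tests, we halve the weight of a potential message
of Alice once for each test that it fails. To an input $x$ we assign a largest
set of tests that are each likely to hold for $x$ and that together shrink the
total weight by a factor of $3/4$ per test.

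This set is small, because Alice's actual message loses only a factor of
$2^{-1/3}>3/4$ per test. The set also identifies $x$. If two inputs shared it,
we would take a test that separates them. Either that test or its negation
removes a quarter of the weight, so one of the two sets could be enlarged.

\subsection{Paper Organization}

Section~\ref{sec:models} fixes the model, and Section~\ref{sec:prelim} records
the two inequalities that we use. Section~\ref{sec:lb} proves
Theorem~\ref{thm:main} and notes some consequences of the proof.

\section{Models, Notation, and Terminology}\label{sec:models}

We follow the definitions of \cite{GS24}. Let $f:\cX\times\cY\to\bits$ with
$\cX,\cY$ finite. Alice holds $x\in\cX$ and Bob holds $y\in\cY$. The \emph{row}
of $x$ is the function $f(x,\cdot)$. Logarithms are to base $2$, and
$[n]=\{1,\dots,n\}$.

\mypar{One-way communication} $\Rone(f)$ is the least worst-case length of
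Alice's message in a private-coin one-way protocol for $f$ with error at most
$1/3$.

\mypar{Online Merlin-Arthur communication} Merlin sends Bob a proof
$H\in\bits^h$. A random string $R$ is then drawn, and Alice sends Bob
$\msg(x,R)\in\bits^v$. On receiving a message $m$ from her, Bob outputs
$\out(y,H,m,R)\in\bits$, where a rejection counts as $0$. The protocol
\emph{solves} $f$ if the following hold for all $x$ and $y$.
\begin{itemize}
\item (Completeness) If $f(x,y)=1$, then some $H$ makes Bob output $1$ with
probability at least $2/3$.
\item (Soundness) If $f(x,y)=0$, then every $H$ makes Bob output $0$ with
probability at least $2/3$.
\end{itemize}
We call $h$ the \emph{help cost} and $v$ the \emph{verification cost}. Messages
of varying length can be padded to a fixed length by adding one bit to each
non-zero cost, which changes no asymptotic statement. Since Bob sees $R$, our
lower bounds hold for both public and private coins.

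A protocol (formally, a family of protocols) is \emph{non-trivial} if
$v=o(\Rone(f))$. The quantity $\OMAnt(f)$ is the minimum of $h+v$ over
non-trivial protocols that solve $f$.

\section{Preliminaries}\label{sec:prelim}

\begin{fact}[Jensen's inequality]\label{fact:jensen}
Every bounded real random variable $Z$ satisfies $\Exp[2^{-Z}]\ge 2^{-\Exp[Z]}$.
\end{fact}

\begin{fact}\label{fact:binom}
For integers $n,k\ge0$ and $0<\lambda\le1$, we have
$\sum_{i\le k}\binom ni\le\lambda^{-k}e^{\lambda n}$.
\end{fact}

\begin{proof}
$\lambda^k\sum_{i\le k}\binom ni\le\sum_{i}\binom ni\lambda^i
=(1+\lambda)^n\le e^{\lambda n}$.
\end{proof}

\section{OMA Lower Bound for Equals-Index and its Implications}\label{sec:lb}

\subsection{The Equals-Index Problem}

Let $p,q\ge1$ be integers. In $\eqidx_{p,q}$, Alice holds
$x=(x_1,\dots,x_p)\in(\bits^q)^p$ and Bob holds $(j,z)\in[p]\times\bits^q$. The
value is $1$ exactly when $x_j=z$.

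We begin with the benchmark for non-trivial protocols. Only an upper bound is
needed. The protocol is the usual code-based equality test with one position
shared by all blocks, as in \cite{Aar06}, and the code is Gilbert's
\cite{Gil52}.

\begin{lemma}\label{lem:oneway}
$\Rone(\eqidx_{p,q})\le 4p+\lceil\log 3q\rceil$.
\end{lemma}

\begin{proof}
There are $2^{12q}$ words in $[16]^{3q}$. Each agrees in $q$ or more positions
with at most $\binom{3q}{q}16^{2q}\le2^{11q}$ words. Hence we can greedily
choose $2^q$ words $C(z)$, for $z\in\bits^q$, any two of which agree in fewer
than $q$ positions. Alice picks $i\in[3q]$ uniformly and sends $i$ together with
the $i$th symbols of $C(x_1),\dots,C(x_p)$. Bob outputs $1$ if and only if
$C(x_j)$ and $C(z)$ have the same $i$th symbol. He is always right when $x_j=z$,
and otherwise errs with probability less than $1/3$.
\end{proof}

The next lemma is the core of the proof.

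\begin{lemma}\label{lem:rows}
If an OMA protocol with help cost $h$ and verification cost $v$ solves
$f:\cX\times\cY\to\bits$, then $f$ has at most
$\sum_{i\le13v}\binom{2^{h+1}|\cY|}{i}$ distinct rows.
\end{lemma}

\begin{proof}
A \emph{test} is a triple $(y,H,b)\in\cY\times\bits^h\times\bits$. A pair
$(m,R)$ \emph{fails} this test if $\out(y,H,m,R)\ne b$. The test is \emph{valid
for $x$} if $(\msg(x,R),R)$ fails it with probability at most $1/3$ over $R$.
For a set $L$ of tests, let $e_L(m,R)$ be the number of tests in $L$ that
$(m,R)$ fails, and put
\[
  W(L):=\Exp_R\sum_{m\in\bits^v}2^{-e_L(m,R)} .
\]
Call $L$ \emph{light} if $W(L)\le2^v(3/4)^{|L|}$. The empty set is light. For
each $x$, fix a largest light set $L_x$ all of whose tests are valid for $x$.
There are $2^{h+1}|\cY|$ tests, so the following two properties prove the lemma.

\mypar{Each $L_x$ has size at most $13v$} Let $L=L_x$. Keeping only the term
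$m=\msg(x,R)$ in the sum, and then using Fact~\ref{fact:jensen} and validity, we
get
\[
  2^v(3/4)^{|L|}\ \ge\ W(L)\ \ge\ \Exp_R\,2^{-e_L(\msg(x,R),R)}\ \ge\ 2^{-|L|/3}.
\]
Thus $v\ge|L|\,(\log\frac43-\frac13)\ge|L|/13$.

\mypar{Inputs with different rows get different sets} Suppose that $f(x,y)=1$
and $f(x',y)=0$, but $L_x=L_{x'}=L$. Let $H$ be a proof given by completeness
for $(x,y)$. Then $\tau_1=(y,H,1)$ is valid for $x$, and by soundness
$\tau_0=(y,H,0)$ is valid for $x'$. Every pair $(m,R)$ fails exactly one of
these two tests, so no input has both of them valid. The tests of $L$ are valid
for both $x$ and $x'$, so $\tau_0,\tau_1\notin L$. Therefore
\[
  W(L\cup\{\tau_0\})+W(L\cup\{\tau_1\})=\bigl(1+\tfrac12\bigr)W(L).
\]
One of the two terms on the left is at most $\frac34W(L)$, and the corresponding
set is light. If it is $L\cup\{\tau_1\}$, this contradicts the choice of $L_x$.
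If it is $L\cup\{\tau_0\}$, this contradicts the choice of $L_{x'}$.
\end{proof}

The tradeoff now follows by counting.

\begin{lemma}\label{lem:tradeoff}
If an OMA protocol with help cost $h$ and verification cost $v$ solves
$\eqidx_{p,q}$, then $26\,v\,(h+q+3)\ge pq$. In particular,
$(h+q)\cdot v=\Omega(pq)$.
\end{lemma}

\begin{proof}
The function has $2^{pq}$ distinct rows, and Bob has $p2^q$ inputs. By
Lemma~\ref{lem:rows} and Fact~\ref{fact:binom} with $\lambda=2^{-(h+q+3)}$,
\[
  2^{pq}\ \le\ 2^{13v(h+q+3)}\,e^{p/4}\ \le\ 2^{13v(h+q+3)}\,2^{pq/2},
\]
where the last step uses $e\le4$ and $q\ge1$. Taking logarithms gives the claim.
\end{proof}

\begin{mainagain}
If $p=\Omega(\log q)$, then $\OMAnt(\eqidx_{p,q})=\omega(q)$.
\end{mainagain}

\begin{proof}
Lemma~\ref{lem:oneway} gives $\Rone(\eqidx_{p,q})=O(p)$, so every non-trivial
protocol has $v=o(p)$. By Lemma~\ref{lem:tradeoff}, its help cost satisfies
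$h\ge\frac{p}{26v}\,q-q-3=\omega(q)$.
\end{proof}

\subsection{Implications for Index and Sparse Index}

This subsection is not needed for Theorem~\ref{thm:main}. It shows that the same
count also yields two bounds that were previously proved separately. In Index,
Alice holds $x\in\bits^n$, Bob holds $i\in[n]$, and the value is the $i$th bit
of $x$. In Sparse Index, $x$ is promised to have at most $s$ ones.

\begin{corollary}
An OMA protocol with help cost $h$ and verification cost $v$ satisfies
\begin{enumerate}
\item $26\,v\,(h+4)\ge n$ if it solves Index (cf.\ \cite{Aar06,CCMT14});
\item $26\,v\,(h+\log(n/s)+3)\ge s\log(n/s)$ if it solves Sparse Index with
$1\le s\le n/2$ (cf.\ \cite{CCGT14,GS24}).
\end{enumerate}
\end{corollary}

\begin{proof}
The proof of Lemma~\ref{lem:tradeoff} uses only that there are at least $2^{pq}$
distinct rows and that $|\cY|\le p2^q$, and it works for any real $q\ge1$. For
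Index, take $p=n$ and $q=1$. For Sparse Index, take $p=s$ and $q=\log(n/s)$, and
note that there are at least $\binom ns\ge(n/s)^s$ distinct rows.
\end{proof}

Setting $h=0$ in the first part recovers the $\Omega(n)$ randomized one-way bound
for Index \cite{Abl96}.

\end{document}
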